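\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\rS}{\mathrm S}
\newcommand{\rT}{\mathrm T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CBH}{\mathrm{CBH}}
\newcommand{\CX}{\C\langle X_n\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Route from Universal Products to Cumulants}
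\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Manzel and M.~Sch\"urmann proved that every unital, associative universal
product, with any number of states and faces, has cumulants and cumulant Lie
algebras, and that these determine the product. The main difficulty is their
central lemma, by which a multilinear expression that depends only on a joint
distribution is a linear combination of products of moments. We prove this lemma
by a single multilinear expansion, in which each variable is split into finitely
many coloured copies. There is no induction, and the coefficients come out
explicitly. We then give a complete derivation of the theorem on cumulants which
does not need the Lachs functor.
\end{abstract}

\section{Preliminaries}

We work over $\C$. Algebras are associative and need not have a unit. We write
$[n]=\{1,\dots,n\}$ and fix $d,m\in\N$.

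For a vector space $\cV$, the space $\cV^{*d}$ consists of the $d$-tuples
$\phi=(\phi^{(1)},\dots,\phi^{(d)})$ of linear functionals on $\cV$. Such a tuple
is also a linear map $\cV\to\C^d$, or a linear functional on $\cV^d$. By $\rT(\cV)$
we mean the tensor algebra without unit and by $\rS(\cV)$ the symmetric algebra
with unit.

Each $\phi\in\cV^*$ extends to a unital homomorphism $\rS(\phi):\rS(\cV)\to\C$,
and all unital homomorphisms arise in this way. An element $P\in\rS(\cV)$ is
determined by the polynomial function $\phi\mapsto P(\phi):=\rS(\phi)(P)$ on
$\cV^*$, and we identify the two. In the same way $\rS(\cV)^{\otimes k}$ is the
algebra of polynomial functions on $(\cV^*)^k$. Put $\delta=\rS(0)$. A
\emph{$\delta$-derivation} is a linear functional $\beta$ on $\rS(\cV)$ with
\[
\beta(PQ)=\beta(P)\delta(Q)+\delta(P)\beta(Q).
\]
These are exactly the functionals $D(\psi)$, $\psi\in\cV^*$, where $D(\psi)$
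equals $\psi$ on $\cV$ and vanishes on all other symmetric powers.

For an alphabet $X$ let $\langle X\rangle$ be the set of non-empty words and
$\C\langle X\rangle$ the free algebra with this basis. A \emph{labelled word} is a
pair $w=(M,l)\in\langle X\rangle\times[d]$. Writing $\phi(w)=\phi^{(l)}(M)$, we
identify $\C\langle X\rangle^{*d}$ with the space of all complex functions on
labelled words. In particular, every set $U$ of labelled words has an indicator
function $1_U\in\C\langle X\rangle^{*d}$.

Let $X_n=\{x_1,\dots,x_n\}$. For elements $a_1,\dots,a_n$ of an algebra $\cA$,
\[
j(a_1,\dots,a_n):\CX\to\cA
\]
is the homomorphism with $x_i\mapsto a_i$. We denote by $\cM_d(n)$ the collection
of those sets $\pi$ of labelled words in which, all words taken together, each
letter of $X_n$ occurs exactly once. For instance,
$\{(x_3x_1,2),(x_2,1)\}\in\cM_2(3)$.

Apart from elementary algebra we use one result, the Campbell-Baker-Hausdorff
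theorem \cite[Chapter~3]{Reu}: as formal power series in non-commuting variables,
\begin{equation}\label{cbh}
\CBH(x,y):=\ln(e^xe^y)=\sum_{r\geq1}H_r(x,y)=x+y+\tfrac12[x,y]+\dots,
\end{equation}
where $H_r$ is a homogeneous Lie polynomial of degree $r$.

\section{Introduction}

A notion of independence prescribes the joint distribution of random variables in
terms of their marginals. In non-commutative probability such a prescription is a
product $\phi_1\odot\phi_2$ of linear functionals, defined on the free product of
their algebras. Work of R.~Speicher \cite{Spe}, A.~Ben Ghorbal and M.~Sch\"urmann
\cite{BGS} and N.~Muraki \cite{Mur03} shows that natural axioms and a
normalization leave five possibilities: tensor, free, Boolean, monotone and
anti-monotone independence. More examples appear if each algebra carries $d$
functionals or has $m$ faces. Among them are the c-freeness of M.~Bo\.zejko and
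R.~Speicher \cite{BS} and the bi-freeness of D.~Voiculescu \cite{Voi}.

S.~Manzel and M.~Sch\"urmann \cite{MS} treat all these cases at once. A unital,
associative universal product $\odot$ defines an additive convolution $\star$ of
distributions. Their main theorem provides a bijection $\ln_\odot$ from
distributions to cumulants and a Lie bracket on cumulants such that
\[
\ln_\odot(\phi_1\star\phi_2)=\CBH(\ln_\odot\phi_1,\ln_\odot\phi_2).
\]
Moreover, $\odot$ can be recovered from the maps $\ln_\odot$ and the brackets in
finitely many variables. We prove this theorem, for all $d$ and $m$ and with the
same cumulants and brackets, as Theorem~\ref{main}. Other approaches to cumulants
are due to T.~Hasebe and H.~Saigo \cite{HS} and to T.~Hasebe and F.~Lehner
\cite{HL}.

The axioms do not say that $\phi_1\odot\phi_2$ is a polynomial in the moments of
$\phi_1$ and $\phi_2$, nor even that it is continuous in them. Polynomiality comes
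from the central lemma \cite[Lemma~4.1]{MS}, which generalizes
\cite[Lemma~1]{BGS}. Later work, such as that of M.~Gerhold \cite{Ger} and of
M.~Gerhold and P.~Var\v so \cite{GV}, relies on its consequences as established in
\cite{MS}, and we know of no other proof in this generality. That proof takes four
propositions and an induction. One removes the words with a repeated letter, proves
linearity in the moments containing a chosen letter, compares the resulting
coefficient functions for different letters, and shows that these functions again
satisfy the hypothesis of the lemma.

Our contribution is to replace all of this by one expansion. We give every word
without a repeated letter \emph{a colour of its own} and write each variable as
the sum of its coloured copies. Multilinearity produces one term for each choice
of a colour for every variable. In such a term only the words all of whose letters
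were given the colour of that word are visible, and these words are automatically
disjoint. If they miss a variable, the term is zero. If they do not, it is one of
the required products of moments.

Splitting a variable into copies is the familiar device of polarization. The two
extra colours by which we handle repeated letters are the doubling trick of
\cite[Proposition~4.1]{MS}. The idea of isolating a coefficient by a functional
adapted to one partition occurs in N.~Muraki's paper \cite{Mur13}; see also
\cite[Theorem~5.1]{MS}.

After the lemma the argument is standard, and we include it so that the proof is
complete. In \cite{MS} a bialgebra is obtained from a colax monoidal functor,
following S.~Lachs \cite{Lac}. We obtain the same bialgebra by composing
polynomial functions with $\star$, so that its axioms are just the monoid axioms.
This view of convolution as a polynomial group law is that of R.~Friedrich and
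J.~McKay \cite{FM}; see also I.~Chevyrev, K.~Ebrahimi-Fard and F.~Patras
\cite{CEP}. The results of \cite{MS} on positive products and on general dual
semi-groups are not needed for the main theorem and are not treated here.

Section~\ref{products} sets up products and convolution. The central lemma is
proved in Section~\ref{central} and applied to products in
Section~\ref{coefficients}. Section~\ref{bialgebra} constructs the bialgebra, and
Section~\ref{cumulants} contains the main theorem.

\section{Universal products}\label{products}

An \emph{$m$-faced algebra} is an algebra with a decomposition
$\cA=\cA^{(1)}\sqcup\dots\sqcup\cA^{(m)}$ as a free product of subalgebras, its
faces. Homomorphisms of $m$-faced algebras must map the $f$-th face into the
$f$-th face. A free product of $m$-faced algebras $\cA_i$ has the faces
$\bigsqcup_i\cA_i^{(f)}$. We write $\iota_i$ for the embedding of $\cA_i$, and
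$h_1\sqcup\dots\sqcup h_k$ for the map between free products induced by
homomorphisms $h_i:\cB_i\to\cA_i$.

A \emph{$k$-fold universal product} assigns to all $m$-faced algebras
$\cA_1,\dots,\cA_k$ and all $\phi_i\in\cA_i^{*d}$ an element
$\bigodot_i\phi_i\in(\bigsqcup_i\cA_i)^{*d}$, in such a way that
\begin{equation}\label{univ}
\textstyle\bigodot_i(\phi_i\circ h_i)
=\bigl(\bigodot_i\phi_i\bigr)\circ(h_1\sqcup\dots\sqcup h_k)
\end{equation}
for all homomorphisms $h_i:\cB_i\to\cA_i$ of $m$-faced algebras. A
\emph{u.a.u.-product} is a $2$-fold universal product which is unital and
associative:
\begin{equation}\label{ua}
(\phi_1\odot\phi_2)\circ\iota_i=\phi_i,\qquad
(\phi_1\odot\phi_2)\odot\phi_3=\phi_1\odot(\phi_2\odot\phi_3).
\end{equation}
It is \emph{symmetric} if $\phi_1\odot\phi_2=\phi_2\odot\phi_1$ under the flip
$\cA_1\sqcup\cA_2\cong\cA_2\sqcup\cA_1$.

Let $\eps=((i_1,f_1),\dots,(i_n,f_n))\in([k]\times[m])^n$. A product
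$a_1\cdots a_n$ in $\bigsqcup_i\cA_i$ has \emph{type} $\eps$ if
$a_p\in\cA_{i_p}^{(f_p)}$ for every $p$. Neighbouring entries of $\eps$ may be
equal. The products of all types span $\bigsqcup_i\cA_i$.

For a vector space $\cV$ of any dimension put
\[
\cT=\rT(\cV)^{\sqcup m}=\rT(\cV^m),\qquad \cE=\cT^d,\qquad\text{so that }
\cE^*=\cT^{*d}.
\]
The $f$-th face of $\cT$ is generated by the $f$-th copy of $\cV$. Let
$\Delta:\cT\to\cT\sqcup\cT$ be the homomorphism with
$\Delta v=\iota_1v+\iota_2v$ for $v\in\cV^m$. A u.a.u.-product defines the
\emph{convolution}
\[
\phi_1\star\phi_2=(\phi_1\odot\phi_2)\circ\Delta,\qquad\phi_1,\phi_2\in\cE^*.
\]
For $\cV=\C^n$ the algebra $\cT$ is free on letters $x_p^{(f)}$, $p\in[n]$,
$f\in[m]$. Part (b) of the next proposition is the substitution used in
\cite[Section~8]{MS}.

\begin{proposition}\label{monoid}
Let $\odot$ be a u.a.u.-product.

\noindent{\bf(a)} $(\cE^*,\star)$ is a monoid with neutral element $0$. It is
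commutative if $\odot$ is symmetric.

\noindent{\bf(b)} Let $a_1\cdots a_n\in\cA_1\sqcup\cA_2$ have type $\eps$. Take
$\cV=\C^n$, and let $h_i:\cT\to\cA_i$ send $x_p^{(f)}$ to $a_p$ if
$(i,f)=(i_p,f_p)$ and to $0$ otherwise. Then, for $\phi_i\in\cA_i^{*d}$,
\[
(\phi_1\odot\phi_2)(a_1\cdots a_n)
=\bigl((\phi_1\circ h_1)\star(\phi_2\circ h_2)\bigr)
\bigl(x_1^{(f_1)}\cdots x_n^{(f_n)}\bigr).
\]
\end{proposition}

\noindent{\it Proof}: (a) By \eqref{univ} and \eqref{ua}, both bracketings of
$\phi_1\star\phi_2\star\phi_3$ equal $\phi_1\odot\phi_2\odot\phi_3$ composed with
the homomorphism $v\mapsto\iota_1v+\iota_2v+\iota_3v$. Also
\[
\phi\star0=(\phi\odot0)\circ(\id\sqcup0)\circ\Delta
=(\phi\odot0)\circ\iota_1=\phi,
\]
and likewise $0\star\phi=\phi$. The last claim holds because $\Delta$ is invariant
under the flip.

(b) The homomorphism $(h_1\sqcup h_2)\circ\Delta$ sends $x_p^{(f_p)}$ to $a_p$.
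Apply \eqref{univ}.\hfill$\square$

\section{The central lemma}\label{central}

Following \cite{MS}, we call $F:\CX^{*d}\to\C$ \emph{generating} if
\[
(a_1,\dots,a_n)\mapsto F\bigl(\phi\circ j(a_1,\dots,a_n)\bigr)
\]
is $n$-linear on $\cA^n$ for every algebra $\cA$ and every $\phi\in\cA^{*d}$.

\begin{lemma}\label{lemma}
A map $F:\CX^{*d}\to\C$ is generating if and only if there are constants
$\alpha_\pi$ such that
\begin{equation}\label{expansion}
F(\phi)=\sum_{\pi\in\cM_d(n)}\alpha_\pi\prod_{w\in\pi}\phi(w)
\qquad\text{for all }\phi\in\CX^{*d}.
\end{equation}
In this case $\alpha_\pi=F(1_\pi)$.
\end{lemma}

\noindent{\it Proof}: A map of the form \eqref{expansion} is generating, because
each letter enters each product once. It satisfies $F(1_\pi)=\alpha_\pi$, because
no element of $\cM_d(n)$ contains another.

Conversely, let $F$ be generating and fix $\phi$. Let $R$ be the finite set of
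labelled words without a repeated letter. Take
$C=R\cup\{\text{red},\text{blue}\}$ as the set of colours, and introduce coloured
letters $x_{i,c}$ for $i\in[n]$, $c\in C$. Turn each labelled word $w$ into a
coloured word $\widetilde w$, with the same label, as follows.
\begin{itemize}
\item If $w\in R$, all its letters get the colour $w$.
\item If $w\notin R$, the first occurrence of each letter is red and all later
occurrences are blue.
\end{itemize}
Define a $d$-tuple $\Phi$ of functionals on the free algebra of the coloured
letters by $\Phi(\widetilde w)=\phi(w)$, and $\Phi=0$ on all other labelled words.

Substituting $a_i=\sum_{c\in C}x_{i,c}$ for $x_i$ in a word $w$ produces every
colouring of $w$ exactly once. Hence $\Phi\circ j(a_1,\dots,a_n)=\phi$, and
multilinearity gives
\begin{equation}\label{colour}
F(\phi)=\sum_{c\in C^n}F(\phi_c),\qquad
\phi_c=\Phi\circ j(x_{1,c_1},\dots,x_{n,c_n}).
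\end{equation}
The substitution defining $\phi_c$ gives all occurrences of a letter the same
colour. So it turns $w$ into $\widetilde w$ exactly when $w$ belongs to
\[
U(c)=\{w\in R\mid c_i=w\text{ for every letter }x_i\text{ of }w\}.
\]
Thus $\phi_c$ equals $\phi$ on $U(c)$ and vanishes elsewhere.

To evaluate $F(\phi_c)$ we use that, again by multilinearity,
\begin{equation}\label{scale}
F\bigl(\psi\circ j(t_1x_1,\dots,t_nx_n)\bigr)=t_1\cdots t_n\,F(\psi),
\qquad \psi\in\CX^{*d},\ t_i\in\C.
\end{equation}
If some $x_i$ occurs in no word of $U(c)$, then substituting $0$ for $x_i$ does
not change $\phi_c$, and \eqref{scale} gives $F(\phi_c)=0$.

Otherwise each $x_i$ occurs in exactly one word of $U(c)$, namely in $c_i$, so
$\pi=U(c)$ lies in $\cM_d(n)$. Each $\pi\in\cM_d(n)$ arises from exactly one $c$,
for which $c_i$ is the word of $\pi$ containing $x_i$. Put $t_i=\phi(c_i)$ if
$x_i$ is the first letter of $c_i$, and $t_i=1$ if not. Then
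$\phi_c=1_\pi\circ j(t_1x_1,\dots,t_nx_n)$, and \eqref{scale} gives
\[
F(\phi_c)=F(1_\pi)\prod_{w\in\pi}\phi(w).
\]
So \eqref{colour} is \eqref{expansion}.\hfill$\square$

\begin{example}
For $n=2$ and $d=1$ the colours are $x_1$, $x_2$, $x_1x_2$, $x_2x_1$, red and
blue. Only three of the $36$ terms of \eqref{colour} can be non-zero. They belong
to $c=(x_1,x_2)$, $(x_1x_2,x_1x_2)$ and $(x_2x_1,x_2x_1)$, and are multiples of
$\phi(x_1)\phi(x_2)$, $\phi(x_1x_2)$ and $\phi(x_2x_1)$. For $c=(x_1,x_1x_2)$,
say, the set $U(c)=\{x_1\}$ misses $x_2$.
\end{example}

\begin{remark}
The proof uses only finite sums and products of scalars. The lemma therefore holds
over every commutative unital ring.
\end{remark}

\section{The coefficients of a universal product}\label{coefficients}

For a type $\eps\in([k]\times[m])^n$ let $\cM_d(\eps)$ consist of those
$\pi\in\cM_d(n)$ for which all letters $x_p$ of a word $w\in\pi$ have the same
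index $i_p$. We call this index $i(w)$. The following is the coefficient formula
\cite[Theorem~5.2]{MS}, for any number of faces.

\begin{theorem}\label{coeff}
For every $k$-fold universal product and every type $\eps$ there are unique
constants $\alpha^\eps_\pi\in\C^d$, $\pi\in\cM_d(\eps)$, such that
\[
\Bigl(\bigodot_i\phi_i\Bigr)(a_1\cdots a_n)
=\sum_{\pi\in\cM_d(\eps)}\alpha^\eps_\pi
\prod_{w=(x_{p_1}\cdots x_{p_s},\,l)\in\pi}
\phi_{i(w)}^{(l)}(a_{p_1}\cdots a_{p_s})
\]
for all $m$-faced algebras $\cA_i$, all $\phi_i\in\cA_i^{*d}$ and all
$a_1\cdots a_n$ of type $\eps$.
\end{theorem}

\noindent{\it Proof}: Write $\CX=\cB_1\sqcup\dots\sqcup\cB_k$, where the face
$\cB_i^{(f)}$ is generated by the $x_p$ with $(i_p,f_p)=(i,f)$. Put
\[
F(\psi)=\Bigl(\bigodot_i\psi|_{\cB_i}\Bigr)(x_1\cdots x_n),
\qquad\psi\in\CX^{*d}.
\]
Given $a_1\cdots a_n$ of type $\eps$, define $h_i:\cB_i\to\cA_i$ by
$x_p\mapsto a_p$. By \eqref{univ},
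\begin{equation}\label{transfer}
\Bigl(\bigodot_i\phi_i\Bigr)(a_1\cdots a_n)=F(\psi)
\quad\text{whenever }\psi|_{\cB_i}=\phi_i\circ h_i\text{ for all }i.
\end{equation}

The $d$ components of $F$ are generating. Indeed, let $\cA$ be an algebra,
$\phi\in\cA^{*d}$ and $b_1,\dots,b_n\in\cA$. Take $\cA_i=\cA^{\sqcup m}$ and
$\phi_i=\phi\circ q$, where the homomorphism $q:\cA^{\sqcup m}\to\cA$ is the
identity on each face. Let $a_p$ be the copy of $b_p$ in $\cA_{i_p}^{(f_p)}$. Then
\eqref{transfer} applies to $\psi=\phi\circ j(b_1,\dots,b_n)$, and its left side
is $n$-linear in $b_1,\dots,b_n$.

For general $\cA_i$, $\phi_i$ and $a_p$, let $\psi$ be $\phi_i\circ h_i$ on each
$\cB_i$ and zero on the words which lie in no $\cB_i$. Lemma~\ref{lemma} and
\eqref{transfer} give the formula, with $\alpha^\eps_\pi=F(1_\pi)$. The choice
$\cA_i=\cB_i$, $a_p=x_p$, $\phi_i=1_\pi|_{\cB_i}$ shows that no other constants
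are possible.\hfill$\square$

\section{The bialgebra of polynomial functions}\label{bialgebra}

Fix a u.a.u.-product $\odot$ and a vector space $\cV$. The algebra $\cS=\rS(\cE)$
of polynomial functions on $\cE^*$ is generated by the moments
\begin{equation}\label{moment}
\phi\mapsto\phi^{(l)}(v_1\cdots v_n),
\end{equation}
where each $v_p$ lies in one of the $m$ copies of $\cV$. We grade $\cS$ by giving
\eqref{moment} the degree $n$. Only the constants have degree $0$. For $P\in\cS$
define a function on $\cE^*\times\cE^*$ by
\[
(\Lambda P)(\phi_1,\phi_2)=P(\phi_1\star\phi_2).
\]

\begin{proposition}\label{graded}
$(\cS,\Lambda,\delta)$ is a graded bialgebra. It is co-commutative if $\odot$ is
symmetric. The product $\beta_1*\beta_2=(\beta_1\otimes\beta_2)\circ\Lambda$ on
$\cS^*$ satisfies
\begin{equation}\label{intertwine}
\rS(\phi_1)*\rS(\phi_2)=\rS(\phi_1\star\phi_2).
\end{equation}
\end{proposition}

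\noindent{\it Proof}: Let $P$ be the moment \eqref{moment}. Multiplying out
$\Delta(v_1\cdots v_n)$ and applying Theorem~\ref{coeff} to each of the $2^n$
summands, we see that $\Lambda P$ lies in $\cS\otimes\cS$ and is homogeneous of
degree $n$. Since $\Lambda$ respects constants, sums and products of functions, it
is a degree preserving unital homomorphism $\cS\to\cS\otimes\cS$. Coassociativity,
the counit property and co-commutativity are the identities of
Proposition~\ref{monoid}(a) with $P$ applied to both sides. Equation
\eqref{intertwine} is the definition of $\Lambda$.\hfill$\square$

\medskip
As \eqref{intertwine} determines $\Lambda$, this is the bialgebra called
$\mathcal L_\odot(\rT(\cV))$ in \cite{MS}.

Let $\cC$ be either $\cS$ or the tensor product bialgebra $\cS\otimes\cS$. Then
$(\cC^*,*)$ is an algebra whose unit is the counit. Because the comultiplication
preserves degrees,
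\begin{equation}\label{nil}
\beta_1*\dots*\beta_r\text{ vanishes in degrees }<r
\quad\text{if }\beta_1(1)=\dots=\beta_r(1)=0.
\end{equation}
So functionals vanishing at $1$ may be substituted into any formal power series in
non-commuting variables. The resulting sums are finite at each point, and
identities between power series remain true. In particular, $\exp_*$ is a
bijection from $\{\beta\mid\beta(1)=0\}$ onto $\{\alpha\mid\alpha(1)=1\}$ with
inverse $\ln_*$, and it turns sums of commuting elements into products.

The next proof is the classical argument relating primitive and group-like
elements; cf.\ \cite[Chapter~3]{Reu}.

\begin{proposition}\label{derivations}
{\bf(a)} Let $\beta\in\cS^*$ with $\beta(1)=0$. Then $\exp_*\beta$ is a
homomorphism if and only if $\beta$ is a $\delta$-derivation.

\noindent{\bf(b)} The $\delta$-derivations are closed under
$[\beta_1,\beta_2]_*=\beta_1*\beta_2-\beta_2*\beta_1$.
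\end{proposition}

\noindent{\it Proof}: Let $\mu:\cS\otimes\cS\to\cS$ be the multiplication and put
$\widehat\beta=\beta\otimes\delta+\delta\otimes\beta$. Then $\beta$ is a
$\delta$-derivation if and only if $\beta\circ\mu=\widehat\beta$. The map
$\beta\mapsto\beta\circ\mu$ is a unital homomorphism for $*$, since $\Lambda$ and
$\delta$ are multiplicative. Moreover, $\beta_1\otimes\delta$ commutes with
$\delta\otimes\beta_2$ for all $\beta_1,\beta_2$. Hence
\[
(\exp_*\beta)\circ\mu=\exp_*(\beta\circ\mu),\qquad
\exp_*\beta\otimes\exp_*\beta=\exp_*\widehat\beta.
\]
The left sides agree if and only if $\exp_*\beta$ is a homomorphism. The right
sides agree if and only if $\beta\circ\mu=\widehat\beta$, as $\exp_*$ is
injective. This proves (a). For $\delta$-derivations $\beta_1,\beta_2$ we have
\[
[\beta_1,\beta_2]_*\circ\mu=[\widehat\beta_1,\widehat\beta_2]_*
=[\beta_1,\beta_2]_*\otimes\delta+\delta\otimes[\beta_1,\beta_2]_*,
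\]
which proves (b).\hfill$\square$

\section{Cumulants}\label{cumulants}

For $\phi,\psi,\psi_1,\psi_2\in\cE^*$ we define, as in \cite{MS},
\begin{gather*}
\ln_\odot\phi=\bigl(\ln_*\rS(\phi)\bigr)\big|_\cE,\qquad
\exp_\odot\psi=\bigl(\exp_*D(\psi)\bigr)\big|_\cE,\\
[\psi_1,\psi_2]_\odot=[D(\psi_1),D(\psi_2)]_*\big|_\cE.
\end{gather*}
The functional $\ln_\odot\phi$ is the \emph{cumulant functional} of $\phi$. The
following statement comprises Theorems~8.1 and~8.2 of \cite{MS} and the existence
results on which they rest.

\begin{theorem}[Manzel and Sch\"urmann]\label{main}
Let $d,m\in\N$, let $\odot$ be a u.a.u.-product and let $\cV$ be a vector space.

\noindent{\bf(a)} We have $\ln_*\rS(\phi)=D(\ln_\odot\phi)$ and
$\exp_*D(\psi)=\rS(\exp_\odot\psi)$. The maps $\ln_\odot$ and $\exp_\odot$ are
mutually inverse bijections of $\cE^*$, and $(\cE^*,\star)$ is a group.

\noindent{\bf(b)} With the bracket $[\,\cdot\,,\cdot\,]_\odot$ the space $\cE^*$
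is a Lie algebra, the \emph{cumulant Lie algebra}.

\noindent{\bf(c)} For $\phi_1,\phi_2\in\cE^*$,
\[
\ln_\odot(\phi_1\star\phi_2)=\CBH(\ln_\odot\phi_1,\ln_\odot\phi_2),
\]
where the series is formed in the cumulant Lie algebra and is finite at each
point. If $\odot$ is symmetric, the bracket vanishes and the right side is
$\ln_\odot\phi_1+\ln_\odot\phi_2$.

\noindent{\bf(d)} The product $\odot$ is determined by the maps $\ln_\odot$ and
the cumulant Lie algebras for $\cV=\C^n$, $n\in\N$. Explicitly, in the notation of
Proposition~\ref{monoid}(b) and with $\psi_i=\ln_\odot(\phi_i\circ h_i)$,
\[
(\phi_1\odot\phi_2)(a_1\cdots a_n)
=\bigl(\ln_\odot^{-1}\CBH(\psi_1,\psi_2)\bigr)
\bigl(x_1^{(f_1)}\cdots x_n^{(f_n)}\bigr).
\]
\end{theorem}

\noindent{\it Proof}: (a) By Proposition~\ref{derivations}(a), $\exp_*$ and
$\ln_*$ are inverse bijections between the $\delta$-derivations $D(\psi)$ and the
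unital homomorphisms $\rS(\phi)$. Both are parametrized by their restrictions to
$\cE$. By \eqref{intertwine}, $\exp_\odot(-\ln_\odot\phi)$ is a convolution
inverse of $\phi$.

(b) $D$ is a linear bijection from $\cE^*$ onto the $\delta$-derivations, which
form a Lie algebra by Proposition~\ref{derivations}(b). It takes
$[\,\cdot\,,\cdot\,]_\odot$ to $[\,\cdot\,,\cdot\,]_*$.

(c) Put $\psi_i=\ln_\odot\phi_i$. By \eqref{intertwine}, (a), \eqref{cbh} and (b),
\[
\ln_*\rS(\phi_1\star\phi_2)
=\ln_*\bigl(\exp_*D(\psi_1)*\exp_*D(\psi_2)\bigr)
=\sum_{r\geq1}D\bigl(H_r(\psi_1,\psi_2)\bigr).
\]
By \eqref{nil} the $r$-th term vanishes in degrees $<r$. Now restrict to $\cE$. If
$\odot$ is symmetric, then $*$ is commutative by Proposition~\ref{graded}.

(d) The formula follows from (a), (c) and Proposition~\ref{monoid}(b). It
determines $\odot$, because the maps $h_i$ do not depend on $\odot$ and the
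products $a_1\cdots a_n$ span $\cA_1\sqcup\cA_2$.\hfill$\square$

\end{document}
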